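\documentclass{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[On Conrey's positivity conjecture]{On Conrey's positivity conjecture and sine series of Legendre symbols imitating the Liouville function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conrey (2024) conjectured that $\sum_n (\frac nq)\sin(2\pi nx)/n^2\geq0$ on $[0,1/2]$ for every squarefree $q\equiv 3 \bmod 8$. This inequality, which Bober checked for all such primes up to $10^9$, would imply the Riemann hypothesis. We disprove the conjecture. The primes $q\equiv3\bmod 8$ satisfying the inequality have a natural density, strictly between $0$ and $1$. Among the primes whose Legendre symbol agrees with the Liouville function up to $y$, the inequality fails for all but an exponentially small proportion. We also prove a one-sided approximation theorem for the Liouville series, which turns a slightly relaxed inequality into an equivalent of the Riemann hypothesis.
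\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

The letters $p,q$ denote primes, $\chi_q=(\frac{\cdot}{q})$ is the Legendre symbol, and $\lambda$ is the Liouville function. For a real sequence $a$ with $|a(n)|\leq1$, set
\[
F_a(x)=\sum_{n=1}^\infty \frac{a(n)\sin(2\pi nx)}{n^2},\qquad f=F_\lambda,\qquad f_q=F_{\chi_q}.
\]
Let $\cP$ be the set of primes $q\equiv 3\bmod 8$. For $y\geq2$, let $\cP(y)$ consist of those $q\in\cP$ with $\chi_q(n)=\lambda(n)$ for all $n\leq y$. It has density $2^{1-\pi(y)}$ in $\cP$.

Conjecture 1 of Conrey \cite{Con24} asserts that
\begin{equation}\label{conrey}
f_q(x)\geq0\qquad\text{for all } 0\leq x\leq 1/2,
\end{equation}
for every $q\in\cP$, and more generally for every squarefree modulus congruent to $3$ modulo $8$.

\begin{theo}\label{th-density}
The set of $q\in\cP$ satisfying \eqref{conrey} has a natural density $\delta$ in $\cP$, and $0<\delta<1$. In particular, Conrey's conjecture is false.
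\end{theo}

The upper bound on $\delta$ comes from the following more precise statement.

\begin{theo}\label{th-sign}
For every integer $k_0\geq3$ there is $c>0$ such that, for all large $y$, the primes $q\in\cP(y)$ with
\[
(-1)^k f_q\Big(\frac{k}{2y}\Big)>\frac{1}{20\,k\,y\log y},\qquad k=2,3,\ldots,k_0,
\]
have lower density at least $1-\exp(-cy/\log y)$ in $\cP(y)$.
\end{theo}

Thus $f_q$ typically oscillates at the scale $1/y$ when $q\in\cP(y)$. Some primes of $\cP(y)$ nevertheless avoid this behaviour.

\begin{theo}\label{th-approx}
Let $y\geq2$, $\eps>0$ and $1<\beta<2$. The primes $q\in\cP(y)$ such that
\[
f_q(x)\geq f(x)-\eps x^\beta\qquad\text{for all } 0\leq x\leq 1/2
\]
have positive lower density in $\cP(y)$.
\end{theo}

Some comments:
\begin{enumerate}
\item The three theorems are unconditional.
\item By \cite[Cor.~1]{Con24}, for $q>3$ the inequality \eqref{conrey} says that
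\[
\sum_{n\leq N}\chi_q(n)\Big(1-\frac nN\Big)\leq h_q\qquad\text{for all } 0<N\leq q/2,
\]
where $h_q$ is the class number of $\mathbb Q(\sqrt{-q})$. This class number inequality therefore fails for a positive proportion of primes.
\item Shrinking the interval does not rescue the conjecture. By Theorem \ref{th-sign}, for any $\eta>0$ and any $M$, a positive proportion of the functions $f_q$ change sign at least $M$ times in $(0,\eta)$.
\item We do not exhibit a numerical counterexample, and we do not decide whether $f$ itself is non-negative on $[0,1/2]$.
\end{enumerate}

\subsection{What remains of the link with the Riemann hypothesis?}

Conrey proved that $f\geq0$ on $[0,1/4]$ implies the Riemann hypothesis (RH), and hence that his conjecture does. He points out that it would be enough to find one prime satisfying \eqref{conrey} in each $\cP(y)$, and he expects a statement of this kind to be true and equivalent to RH \cite[Conclusion]{Con24}. Theorem \ref{th-sign} shows that such primes are exponentially rare in $\cP(y)$. Theorem \ref{th-approx} gives the following picture.

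\begin{cor}\label{cor}
\begin{enumerate}
\item[(i)] RH is equivalent to the following statement: for every $1<\beta<3/2$ there is $C$ such that each $\cP(y)$ contains a prime $q$ with $f_q(x)\geq-Cx^\beta$ on $[0,1/2]$.
\item[(ii)] If each $\cP(y)$ contains a prime satisfying \eqref{conrey}, then RH holds and all the zeros of $\zeta$ are simple.
\item[(iii)] If $f(x)\geq cx^\beta$ on $[0,1/4]$ for some $c>0$ and $1<\beta<2$, then \eqref{conrey} holds for a positive proportion of each $\cP(y)$.
\end{enumerate}
\end{cor}

Conrey's explicit formula \cite[Th.~2]{Con24} gives the hypothesis of (iii), with $\beta=3/2$, if RH holds, the zeros are simple, and a certain sum over the zeros is smaller than $2.868$. He computed that the zeros up to height $1000$ contribute about $0.265$ to this sum.

\subsection{Earlier works and main ideas}

\subsubsection{Conrey's conjecture}
The evidence for \eqref{conrey} is Bober's verification for $q\leq10^9$, reported in \cite{Con24}. Conrey remarks that probabilistic considerations cast doubt on the conjecture, but leaves it open. We know of no later work deciding it.

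\subsubsection{Tur\'an-type sums}
The model problem is the sign of $\sum_{n\leq x}\chi(n)/n$. Bateman and Chowla \cite{BC53} related it to the sign of $\sum_{n\leq x}\lambda(n)/n$, which Haselgrove \cite{Has58} showed to be sometimes negative. Granville and Soundararajan \cite{GS07} obtained values below $-c/\log x$ by starting from $\lambda$ and reversing its sign at the primes of a suitable interval. See \cite{AX23,KK22,KM26} for later developments.

We borrow this device from \cite{GS07}, and we write a completely multiplicative function as $g*\lambda$ with $g\geq0$, as in \cite{AX23}. In our setting no analogue of Haselgrove's theorem is needed. The convolution involves the values of $f$ on the whole half-line, and $f$, being odd and periodic, is certainly negative somewhere. On the other hand, the Mellin transform of $f$ shows that $\int_0^\infty f(u)u^{-2}du>0$. Consequently, an abrupt onset of primes with $\chi_q(p)=1$ produces negative values, whereas a gradual onset does not. These two facts lead to Theorems \ref{th-sign} and \ref{th-approx} respectively. The second one is exploited through the identity $g\log=g*\Lambda_g$, in the manner of Wirsing \cite{Wir61}.

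\subsubsection{Random models}
Hussain and Lamzouri \cite{HL24} proved that the paths of partial sums of $\chi_q$ converge in law to a random Fourier series. We need a similar statement for $f_q(x)/x$, and we include its short proof. To obtain a density we must also show that the limiting function does not touch zero without crossing it. We do so by reversing the sign at one large prime at a time.

\subsection{Further notation and standard tools}

We write $e(\theta)=e^{2\pi i\theta}$ and $S_a(t)=\sum_{n\leq t}a(n)$. The average over $q\in\cP$ with $q\leq Q$ is denoted by $\EE_Q$.

Let $X$ be the random completely multiplicative function with $X(2)=-1$, whose values at odd primes are independent and uniform in $\{\pm1\}$. Let $\PP_y$ be the probability conditioned on $X(p)=-1$ for all $p\leq y$. By quadratic reciprocity and the prime number theorem in progressions, for fixed $N$ the law of $(\chi_q(p))_{p\leq N}$ under $\EE_Q$ tends to that of $(X(p))_{p\leq N}$ as $Q\to\infty$.

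We use the Siegel--Walfisz theorem, Vinogradov's equidistribution of $(p\theta)_p$ modulo $1$ for irrational $\theta$, and the bound $S_\lambda(t)\ll t\exp(-c\sqrt{\log t})$, see \cite{IK04,MV07}. We also use Hoeffding's inequality for real coefficients,
\[
\PP\Big(\Big|\sum_{p>2}c_pX(p)\Big|>z\Big)\leq2\exp\Big(-\frac{z^2}{2\sum_p c_p^2}\Big),
\]
and the following consequence of Jutila's mean value theorem \cite{Jut73}, where $D$ runs over fundamental discriminants:
\begin{equation}\label{jutila}
\sum_{1<|D|\leq Q}\Big|\sum_{n\leq t}\Big(\frac Dn\Big)\Big|^2\ll Qt\,(\log Qt)^8,\qquad Q\geq3,\ t\geq1 .
\end{equation}

\subsection{Outline}
Section \ref{sec-tools} gathers the analytic properties of the series $F_a$ and the limit theorem. Theorems \ref{th-sign} and \ref{th-density} are proved in Sections \ref{sec-sign} and \ref{sec-density}. Section \ref{sec-approx} treats Theorem \ref{th-approx} and Corollary \ref{cor}. Section \ref{sec-ex} describes a simple family of counterexamples and discusses their size.

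\section{The sine series, their relations and their limiting law}\label{sec-tools}

\subsection{Elementary properties}

Each $F_a$ is continuous, odd, $1$-periodic and bounded by $\zeta(2)$.

\begin{lemm}\label{lem-elem}
Let $h$ be completely multiplicative with values in $[-1,1]$ and $h(2)=-1$.
\begin{enumerate}
\item[(i)] If $F_h\geq0$ on $[0,1/4]$, then $F_h\geq0$ on $[0,1/2]$.
\item[(ii)] We have $F_h\geq1/20$ on $[1/8,5/12]$.
\end{enumerate}
\end{lemm}

\begin{proof}
Separating the even $n$ gives $F_h(\frac12-x)=F_h(x)+\frac12F_h(2x)$. If the minimum $m$ of $F_h$ on $[0,1/2]$ is attained at $\frac12-x$ with $0\leq x\leq\frac14$, then $m\geq m/2$, so $m\geq0$. This proves (i).

For (ii), put $\theta=2\pi x$. Then $F_h(x)\geq\sin\theta-\frac14\sin2\theta-(\zeta(2)-\frac54)$. On $[\pi/4,5\pi/6]$ the function $\sin\theta-\frac14\sin2\theta$ first increases and then decreases, and it exceeds $0.457$ at both ends. Finally $\zeta(2)-\frac54<0.395$.
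\end{proof}

For $x>0$ put $\varphi_x(t)=\sin(2\pi tx)/(2\pi xt^2)$, and put $\varphi_0(t)=1/t$. Define
\[
G_a(x)=\sum_{n=1}^\infty a(n)\varphi_x(n),\qquad\text{so that}\quad G_a(x)=\frac{F_a(x)}{2\pi x}\quad\text{for } x>0 .
\]
Since $|\varphi_x(t)|\leq1/t$ and $|\varphi_x'(t)|\leq3/t^2$, partial summation gives
\begin{equation}\label{tail}
\sup_{x\geq0}\Big|\sum_{n>N}a(n)\varphi_x(n)\Big|\leq T_a(N):=\frac{|S_a(N)|}{N}+3\int_N^\infty\frac{|S_a(t)|}{t^2}\,dt
\end{equation}
whenever the integral converges. (Its convergence forces $S_a(t)=o(t)$, because $|a|\leq1$.) In that case $G_a$ is continuous on $[0,\infty)$. This applies to $\lambda$ and to $\chi_q$.

\subsection{A relation between $F_h$ and $f$}

Let $h$ be completely multiplicative with values $\pm1$, and let $g=h*\mu^2$. Then $g$ is multiplicative, and for $k\geq1$ we have $g(p^k)=2$ if $h(p)=1$ and $g(p^k)=0$ if $h(p)=-1$. Since $h=g*\lambda$, absolute convergence gives
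\begin{equation}\label{conv}
F_h(x)=\sum_{d=1}^\infty\frac{g(d)}{d^2}\,f(dx).
\end{equation}

\begin{lemm}\label{lem-K}
Let $K(u)=f(u)/u$. Then $K(u)\ll1/u$ for $u>0$, and $K(u)\ll\exp(-c\sqrt{\log(1/u)})$ for $0<u\leq1$. Under RH, $K(u)\ll_\eps u^{1/2-\eps}$ for $0<u\leq1$. For $0<\Re s<1$,
\begin{equation}\label{mellin}
\int_0^\infty K(u)u^{s-1}du=\cM(s):=(2\pi)^{1-s}\,\Gamma(s-1)\sin\Big(\frac{\pi(s-1)}2\Big)\frac{\zeta(2s+2)}{\zeta(s+1)} .
\end{equation}
Moreover $\int_0^\infty K(u)\,du/u=\pi^3/3$.
\end{lemm}

\begin{proof}
The first bound is trivial. As $\sum\lambda(n)/n=0$, we have $K(u)=2\pi\sum_n\lambda(n)(\varphi_u(n)-1/n)$. The derivative of $\varphi_u(t)-1/t$ is $O(\min(u^2,t^{-2}))$, whence
\[
K(u)\ll\int_1^\infty|S_\lambda(t)|\min(u^2,t^{-2})\,dt .
\]
The two bounds for $u\leq1$ follow from the corresponding bounds for $S_\lambda$.

Formula \eqref{mellin}, which also appears in \cite{Con24}, is obtained by integrating the series for $f$ term by term. This is legitimate for $0<\Re s<1$. Since $K(u)/u$ is integrable, the last integral equals $\lim_{s\to0^+}\cM(s)=2\pi\zeta(2)$.
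\end{proof}

\subsection{A functional limit theorem}

\begin{lemm}\label{lem-mean}
Uniformly for $t\geq1$ and $Q\geq3$, we have $\EE|S_X(t)|\ll t^{3/4}$ and $\EE_Q|S_{\chi_q}(t)|\ll t^{3/4}$.
\end{lemm}

\begin{proof}
There are $O(t\log2t)$ pairs $m,n\leq t$ such that $mn$ is a square or twice a square. For all other pairs $\EE X(mn)=0$, so $\EE|S_X(t)|^2\ll t\log2t$.

If $t\leq(\log Q)^{20}$, reciprocity and the Siegel--Walfisz theorem give $\EE_Q\chi_q(mn)\ll(\log Q)^{-20}$ for these other pairs. Hence $\EE_Q|S_{\chi_q}(t)|^2\ll t\log2t$.

If $t>(\log Q)^{20}$, we note that $\chi_q=(\frac{-q}{\cdot})$ and apply \eqref{jutila}. This gives $\EE_Q|S_{\chi_q}(t)|^2\ll t(\log Qt)^9\ll t^{3/2}$. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\begin{prop}\label{prop-law}
Almost surely $G_X$ is continuous and $G_X(0)>0$. As $Q\to\infty$, the law of $G_{\chi_q}$ under $\EE_Q$ converges weakly in $C[0,1/2]$ to the law of $G_X$. For every $y\geq2$ and every open set $\mathcal U\subset C[0,1/2]$, the set $\{q\in\cP(y):G_{\chi_q}\in\mathcal U\}$ has lower density at least $\PP_y(G_X\in\mathcal U)$ in $\cP(y)$.
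\end{prop}

\begin{proof}
By Lemma \ref{lem-mean}, both $\EE\,T_X(N)$ and $\EE_Q\,T_{\chi_q}(N)$ are $O(N^{-1/4})$, uniformly in $Q$. In particular $G_X$ is almost surely continuous.

For fixed $N$, the series $G_{\chi_q}$ truncated at $n\leq N$ converges in law to the truncated series $G_X$, jointly with the values at the primes $p\leq y$. By \eqref{tail} and \cite[Th.~3.2]{Bil99}, the same holds without truncation. The assertion on open sets follows from the portmanteau theorem.

Finally, both $\sum X(n)/n$ and $\sum X(p)/p$ converge almost surely. By Abel's theorem for Dirichlet series,
\[
G_X(0)=\lim_{\sigma\to1^+}\prod_p(1-X(p)p^{-\sigma})^{-1}>0 .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{th-sign}}\label{sec-sign}

The typical shape of $f_q$ at the scale $1/y$ will be given by
\[
\Phi(u)=\int_1^\infty\frac{f(uv)}{v^2}\,dv=u\int_u^\infty\frac{f(v)}{v^2}\,dv,\qquad u>0 .
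\]

\begin{lemm}\label{lem-Phi}
For every integer $k\geq2$ we have $(-1)^k\Phi(k/2)>0.092/k$.
\end{lemm}

\begin{proof}
Let $J(v)=\sum_n\lambda(n)\cos(2\pi nv)/n^3$. Then $J'=-2\pi f$, and $|J(v)-\cos2\pi v|\leq\zeta(3)-1<0.2021$. An integration by parts gives
\begin{equation}\label{Phi}
2\pi u\,\Phi(u)=J(u)-\int_u^\infty J(v)\,\frac{2u^2\,dv}{v^3},
\end{equation}
and $2u^2v^{-3}dv$ is a probability measure on $[u,\infty)$.

Let $u=k/2\geq1$, so that $\sin2\pi u=0$. Another integration by parts and the second mean value theorem give
\[
\Big|\int_u^\infty\cos(2\pi v)\frac{2u^2\,dv}{v^3}\Big|=\frac{3u^2}{\pi}\Big|\int_u^\infty\frac{\sin2\pi v}{v^4}\,dv\Big|\leq\frac{3}{\pi^2u^2}<0.304 .
\]
By \eqref{Phi}, $|\pi k\,\Phi(k/2)-(-1)^k|<0.304+2\times0.2021<0.709$. The lemma follows, since $0.291/\pi>0.092$.
\end{proof}

We now work under $\PP_y$ and apply \eqref{conv} with $h=X$. An integer $d>1$ with $g(d)\neq0$ is either a prime larger than $y$, or exceeds $y^2$. Since $g(d)\leq2^{\omega(d)}$, we obtain, uniformly in $x$ and $X$,
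\begin{equation}\label{split}
F_X(x)=f(x)+\sum_{p>y}\frac{f(px)}{p^2}+\sum_{p>y}\frac{X(p)f(px)}{p^2}+O\Big(\frac{\log y}{y^2}\Big).
\end{equation}

Take $x=k/(2y)$ with $2\leq k\leq k_0$, and let $y\to\infty$. By Lemma \ref{lem-K}, $f(x)=o(1/(y\log y))$. By the prime number theorem, the measure with mass $(y\log y)/p^2$ at $p/y$, for each $p>y$, converges weakly to $v^{-2}dv$ on $[1,\infty)$, and its total mass tends to $1$. Since $f$ is bounded and continuous,
\[
\sum_{p>y}\frac{f(px)}{p^2}=\frac{\Phi(k/2)+o(1)}{y\log y}.
\]

For the random sum, we have $\sum_{p>y}f(px)^2p^{-4}\ll1/(y^3\log y)$. Hoeffding's inequality gives, with an absolute $c'>0$,
\[
\PP_y\bigg(\Big|\sum_{p>y}\frac{X(p)f(px)}{p^2}\Big|>\frac1{40k_0\,y\log y}\bigg)\leq2\exp\Big(-\frac{c'y}{k_0^2\log y}\Big).
\]

We sum this over $k$ and use Lemma \ref{lem-Phi}, noting that $0.092-1/40>1/20$. For large $y$, outside an event of $\PP_y$-probability at most $\exp(-cy/\log y)$, we get
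\[
(-1)^kF_X\Big(\frac k{2y}\Big)>\frac1{20\,k\,y\log y}\qquad\text{for all }2\leq k\leq k_0 .
\]
These are open conditions on $G_X$, so Proposition \ref{prop-law} yields the theorem. \qed

\section{Proof of Theorem \ref{th-density}}\label{sec-density}

Let $\cC$ be the event that $F_X\geq0$ on $[0,1/2]$. We shall show that $\delta=\PP(\cC)>0$.

\subsection{Existence of the density}

\begin{lemm}\label{lem-equi}
For every $x_0\in(0,1/2)$, a positive proportion of the primes $p$ satisfy $px_0\in[1/8,5/12]$ modulo $1$.
\end{lemm}

\begin{proof}
For irrational $x_0$ this follows from Vinogradov's theorem. If $x_0$ is rational, its denominator $b$ is at least $3$. By the prime number theorem in progressions, it is enough to find $r$ coprime to $b$ with $r/b\in[1/8,5/12]$. The following choices work, where $m\geq3$ is odd.
\begin{itemize}
\item If $b$ is odd, let $r$ be the largest power of $2$ not exceeding $5b/12$.
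\item If $b=2m$, let $r=m-2^i$, where $2^i\geq2$ is the largest power of $2$ not exceeding $3m/4$.
\item If $b=4$, let $r=1$. If $b=4m$, let $r=m+2$.
\item If $8\mid b$, let $r=b/4+1$.\qedhere
\end{itemize}
\end{proof}

\begin{lemm}\label{lem-touch}
Almost surely on $\cC$, we have $F_X>0$ on $(0,1/2)$.
\end{lemm}

\begin{proof}
For odd $p$, let $X^{(p)}$ be the completely multiplicative function obtained from $X$ by reversing the sign of $X(p)$. It has the same law as $X$. Approximating $\cC$ by events that depend on finitely many primes, we see that $\PP(X\in\cC,\ X^{(p)}\notin\cC)\to0$ as $p\to\infty$. By averaging over $p$ and extracting a subsequence, we find integers $P_j\to\infty$ such that, almost surely on $\cC$,
\begin{equation}\label{flip}
\#\{3\leq p\leq P_j:X^{(p)}\notin\cC\}=o(\pi(P_j)).
\end{equation}

Almost surely we also have
\begin{equation}\label{SZ}
\sup_\theta\Big|\sum_{p\leq P}X(p)e(p\theta)\Big|\ll P^{2/3}.
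\end{equation}
Indeed, rounding $\theta$ to a multiple of $P^{-2}$ changes the sum by $O(1)$. At each of these $P^2$ points, Hoeffding's inequality bounds the probability of exceeding $4P^{2/3}$ by $4\exp(-P^{1/3}/2)$. We conclude with the Borel--Cantelli lemma.

Fix $X\in\cC$ satisfying \eqref{flip} and \eqref{SZ}, and suppose that $F_X(x_0)=0$ for some $x_0\in(0,1/2)$. The terms with $p^2\mid n$ contribute $O(p^{-4})$ to the series, so
\[
F_{X^{(p)}}(x_0)=-\frac{2X(p)F_X(px_0)}{p^2}+O(p^{-4}).
\]
If $X^{(p)}\in\cC$, the left-hand side is non-negative, and therefore
\[
|F_X(px_0)|\leq-X(p)F_X(px_0)+O(p^{-2}).
\]
We sum over $p\leq P_j$, using \eqref{flip} for the remaining primes, and expand $F_X$. By \eqref{SZ},
\[
\sum_{p\leq P_j}|F_X(px_0)|\leq\sum_{n=1}^\infty\frac1{n^2}\Big|\sum_{p\leq P_j}X(p)e(pnx_0)\Big|+o(\pi(P_j))=o(\pi(P_j)).
\]
But by Lemmas \ref{lem-elem}(ii) and \ref{lem-equi}, the left-hand side is $\gg\pi(P_j)$. This is a contradiction.
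\end{proof}

The functional $m(G)=\min_{[0,1/4]}G$ is continuous on $C[0,1/2]$. By Lemma \ref{lem-elem}(i), the inequality \eqref{conrey} is equivalent to $m(G_{\chi_q})\geq0$, and $\cC$ is almost surely the event $m(G_X)\geq0$. Lemma \ref{lem-touch} and the positivity of $G_X(0)$ show that $\PP(m(G_X)=0)=0$.

By Proposition \ref{prop-law}, the density $\delta$ therefore exists and equals $\PP(\cC)$. Theorem \ref{th-sign} with $k=3$ gives $\delta<1$.

\subsection{Positivity of the density}

Let $h$ be the completely multiplicative function with $h(2)=-1$ and $h(p)=1$ for odd $p$. Let $h_y(n)=h(n)$ if all the prime factors of $n$ are at most $y$, and $h_y(n)=0$ otherwise.

\begin{lemm}\label{lem-pos}
There is $c>0$ such that $G_{h_y}\geq c$ on $(0,1/4]$ for all large $y$.
\end{lemm}

\begin{proof}
We have $\varphi_x(n)=1/n+O(nx^2)$ for $n\leq1/x$, and $\varphi_x(n)\ll1/(xn^2)$ for all $n$. With $N=1/x$ this gives
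\[
G_{h_y}(x)=\sum_{n\leq N}\frac{h_y(n)}n+O(1)=\sum_{j\geq0}\Big(-\frac12\Big)^jU(N/2^j)+O(1),
\]
where $U(v)$ is the sum of $1/n$ over the odd $n\leq v$ with $h_y(n)\neq0$. Since $U$ is non-decreasing, the alternating sum is at least $\frac12U(N)\geq\frac14\log\min(N,y)$. Hence there is an absolute $\eta>0$ such that $G_{h_y}\geq1$ on $(0,\eta]$ for all $y\geq1/\eta$.

On $[\eta,1/4]$ the functions $G_{h_y}$ converge uniformly to $G_h$. It remains to check that $F_h>0$ on $(0,1/4]$. Write
\[
F_h(x)=\sum_{j\geq0}\Big(-\frac14\Big)^jV(2^jx),\qquad V(x)=\sum_{n\text{ odd}}\frac{\sin2\pi nx}{n^2}.
\]
We have $V'(x)=\pi\log\cot\pi x$ on $(0,1/2)$. So $V$ is strictly concave on $[0,1/2]$ and vanishes at both ends, whence $0\leq V(2x)<2V(x)$ for $0<x\leq1/4$. As $|V|$ is even and has period $1/2$, we deduce $|V(2u)|\leq2|V(u)|$ for all real $u$. Therefore, on $(0,1/4]$,
\[
F_h(x)\geq V(x)-\sum_{j\geq1}4^{-j}2^{j-1}V(2x)=V(x)-\tfrac12V(2x)>0 .\qedhere
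\]
\end{proof}

Now condition on the event that $X(p)=h(p)$ for all $p\leq y$, which has positive probability. Let $R(n)=X(n)$ if $n>1$ has no prime factor $\leq y$, and $R(n)=0$ otherwise. Then $X=h_y+h_y*R$, so that for $x>0$
\[
G_X(x)-G_{h_y}(x)=\sum_{n\geq1}\frac{h_y(n)}n\,G_R(nx).
\]
The function $R$ vanishes up to $y$, and $\EE|S_R(t)|\ll t^{3/4}$ as in Lemma \ref{lem-mean}. By \eqref{tail}, the conditional expectation of $\sup_{x>0}|G_X(x)-G_{h_y}(x)|$ is at most
\[
\EE\,T_R(y)\prod_{p\leq y}\Big(1-\frac1p\Big)^{-1}\ll y^{-1/4}\log y .
\]
By Lemmas \ref{lem-pos} and \ref{lem-elem}(i), the conditional probability of $\cC$ tends to $1$ as $y\to\infty$. Hence $\delta>0$, and Theorem \ref{th-density} is proved. \qed

\section{One-sided approximation of the Liouville series}\label{sec-approx}

Fix $y,\eps,\beta$ as in Theorem \ref{th-approx}, and fix $\alpha$ with $1<\alpha<2/\beta$. In this section $\tau>0$ is a small parameter. The implied constants may depend on $\alpha$ but not on $\tau$, and $o(1)$ refers to $\tau\to0$.

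\subsection{A gradual onset of quadratic residues}

Set $w(u)=\min(1,\tau u^\tau)$ for $u\geq1$, and $Y=\tau^{-1/\tau}$, so that $w=1$ on $[Y,\infty)$. The function $w$ is non-decreasing, and
\begin{equation}\label{w}
w(u)\geq\tau,\qquad w(Au)\leq A^\tau w(u)\quad(A\geq1),\qquad w(u)\ll\tau\log u\quad(u\geq2).
\end{equation}
For the last bound, distinguish the cases $\log u\leq1/\tau$ and $\log u>1/\tau$.

For a completely multiplicative $h$ with values $\pm1$, put
\[
\theta(u)=\sum_{p\leq u}(1+h(p))\log p,\qquad W(u)=\sum_{p\leq u}w(p)\log p .
\]
We choose the values $h(p)$ for $p\leq Y$ in increasing order of $p$. We take $h(p)=1$ if this keeps $\theta(p)\leq W(p)$, and $h(p)=-1$ otherwise. By induction,
\begin{equation}\label{greedy}
0\leq W(u)-\theta(u)\leq2\log u,\qquad1\leq u\leq Y .
\end{equation}
Chebyshev's bound gives $W(u)\ll uw(u)$. If $p\leq1/\tau$ and $h(p)=1$, then $2\log p\leq W(p)\ll\tau p$. Thus $h(p)=-1$ for all $p<c_0/\tau$, where $c_0\in(0,1)$ is absolute. For small $\tau$, this covers all $p\leq y$.

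We call $h$ \emph{admissible} if it takes these values for $p\leq Y$, and if
\begin{equation}\label{adm}
\Big|\sum_{Y<p\leq u}h(p)\log p\Big|\leq u^{3/4}\qquad\text{for all }u>Y .
\end{equation}
We apply Hoeffding's inequality at each integer $u>Y$ and sum. For small $\tau$, this shows that $X$ satisfies \eqref{adm} with probability at least $1/2$. By independence,
\begin{equation}\label{adm-pos}
\PP_y(X\text{ is admissible})>0 .
\end{equation}

From now on $h$ is admissible, $g=h*\mu^2$, and all estimates are uniform in $h$. Let $\Lambda_g(p^k)=(1+h(p))\log p$ for odd $k$, and $\Lambda_g(n)=0$ for all other $n$. Logarithmic differentiation of the Euler product of $g$ gives
\begin{equation}\label{wirsing}
g(d)\log d=\sum_{mn=d}g(m)\Lambda_g(n).
\end{equation}
We write $\psi(u)=\sum_{n\leq u}\Lambda_g(n)$ and $B(v)=\sum_{m\leq v}g(m)/m$.

\begin{lemm}\label{lem-psi}
For small $\tau$, the following hold.
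\begin{enumerate}
\item[(i)] We have $\psi(u)\ll uw(u)$ for $u\geq1$, and $\sum_n\Lambda_g(n)/n^2\ll\tau^2$.
\item[(ii)] For fixed $A\geq1$, we have $\psi(vZ)=(v+o(1))Zw(Z)$, uniformly for $Z\geq\tau^{-\alpha}$ and $1/A\leq v\leq A$.
\item[(iii)] We have $B(2v)-B(v)\ll\tau B(v)$ for $v\geq1$.
\end{enumerate}
\end{lemm}

\begin{proof}
We have $\theta(u)\ll uw(u)$, by \eqref{greedy} if $u\leq Y$ and by Chebyshev's bound if $u>Y$. Hence $\psi(u)=\theta(u)+O(w(u)u^{1/3}\log2u)$, which gives the first bound in (i). As $\psi$ vanishes below $c_0/\tau$,
\[
\sum_n\frac{\Lambda_g(n)}{n^2}\ll\int_{c_0/\tau}^\infty\tau u^{\tau-2}du\ll\tau^2 .
\]

For (ii), let $u=vZ$. For fixed $\eta\in(0,1)$, the prime number theorem and \eqref{w} give
\[
\eta^\tau(1-\eta+o(1))\,uw(u)\leq W(u)\leq(1+o(1))\,uw(u).
\]
So $W(u)=(1+o(1))uw(u)=(v+o(1))Zw(Z)$. By \eqref{greedy} and \eqref{adm}, the difference $\theta(u)-W(u)$ is $O(\log u)$ if $u\leq Y$, and $O(u^{3/4})$ if $u>Y$. In both cases it is $o(uw(u))$. Indeed $uw(u)\geq\tau u$ and $u\geq\tau^{-\alpha}/A$ with $\alpha>1$, while $w(u)=1$ in the second case.

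For (iii), the identity \eqref{wirsing} and part (i) give
\[
\sum_{v<d\leq2v}g(d)\log d\leq\sum_{m\leq2v}g(m)\psi(2v/m)\ll v\,w(2v)B(2v).
\]
Here $\log d\geq\frac12\log2v$. By \eqref{w} we get $B(2v)-B(v)\ll\tau B(2v)$, which implies (iii) for small $\tau$.
\end{proof}

\subsection{Proof of Theorem \ref{th-approx}}

Put $D(x)=F_h(x)-f(x)$. We claim that, for small $\tau$,
\begin{equation}\label{claim}
D(x)>-\eps x^\beta\qquad\text{for all }0<x\leq1/2 .
\end{equation}

\emph{First case: $x\geq\tau^\alpha$.} By \eqref{conv} and Lemma \ref{lem-psi}(i),
\[
|D(x)|\ll\sum_{d>1}\frac{g(d)}{d^2}=\exp\Big(\sum_{n>1}\frac{\Lambda_g(n)}{n^2\log n}\Big)-1\ll\tau^2\leq\tau^{2-\alpha\beta}x^\beta .
\]
This gives \eqref{claim}, since $\alpha\beta<2$.

\emph{Second case: $x<\tau^\alpha$.} We show that $D(x)>0$. Put $N=1/x$, $L=\log N$ and $M=N\tau^\alpha>1$. Inserting \eqref{wirsing} into \eqref{conv}, we get the absolutely convergent expansion
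\begin{equation}\label{DH}
\frac{L\,D(x)}x=\sum_{m\geq1}\frac{g(m)}mH(m),\qquad H(m)=\sum_{n\geq2}\frac{\Lambda_g(n)}n\,K\Big(\frac nZ\Big)\frac{L}{\log mn},
\end{equation}
where $Z=N/m$.

With $u=n/Z$ we have $\log mn=L+\log u$. So $L/\log mn$ is at most $1$ if $u\geq1$, and at most $1+2\log(1/u)$ if $u<1$. By Lemma \ref{lem-K},
\begin{equation}\label{maj}
|K(u)|\frac L{\log mn}\ll
\begin{cases}
(1+\log(1/u))^{-2}&\text{if }u\leq1,\\
1/u&\text{if }u\geq1 .
\end{cases}
\end{equation}
If $Z\geq1$, then Lemma \ref{lem-psi}(i) and \eqref{w} give, for every integer $j$,
\begin{equation}\label{dyadic}
\sum_{2^j<n/Z\leq2^{j+1}}\frac{\Lambda_g(n)}n\ll w(Z)\max(1,2^{j\tau}).
\end{equation}

Suppose that $m\leq M$, that is, $Z\geq\tau^{-\alpha}$. Let $A\geq2$ be fixed. By \eqref{maj} and \eqref{dyadic}, the terms with $n/Z\notin[1/A,A]$ contribute $O(w(Z)/\log A)$ to $H(m)$. For the other terms, $L/\log mn=1+o(1)$ and $K$ is continuous on $[1/A,A]$, so Lemma \ref{lem-psi}(ii) applies. We obtain
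\[
H(m)=w(Z)\Big(\int_{1/A}^AK(u)\frac{du}u+O\Big(\frac1{\log A}\Big)+o(1)\Big).
\]
The full integral equals $\pi^3/3>1$ by Lemma \ref{lem-K}. Choosing first $A$ large and then $\tau$ small, we find
\begin{equation}\label{H1}
H(m)\geq w(Z)\geq\tau\qquad\text{for }m\leq M .
\end{equation}

Suppose now that $m>M$. If $1/\tau\leq Z<\tau^{-\alpha}$, then \eqref{maj} and \eqref{dyadic} give $H(m)\ll w(Z)\ll\tau$. If $Z<1/\tau$, every $n$ with $\Lambda_g(n)\neq0$ satisfies $n/Z>c_0$. Then \eqref{maj} gives $H(m)\ll Z\sum_n\Lambda_g(n)/n^2\ll Z\tau^2$. In both cases,
\begin{equation}\label{H2}
H(m)\ll\tau\min(1,\tau N/m)\qquad\text{for }m>M .
\end{equation}

By Lemma \ref{lem-psi}(iii), there is a constant $C_1$ such that $B(2^{j+1}M)-B(2^jM)\leq C_1\tau(1+C_1\tau)^jB(M)$ for all $j\geq0$. Since $\tau N/M=\tau^{1-\alpha}$, we deduce from \eqref{H2} that
\[
\sum_{m>M}\frac{g(m)}m|H(m)|\ll\tau^2B(M)\sum_{j\geq0}(1+C_1\tau)^j\min(1,\tau^{1-\alpha}2^{-j})\ll\tau^2\log(1/\tau)\,B(M).
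\]
By \eqref{H1}, and because $g\geq0$, the terms $m\leq M$ in \eqref{DH} contribute at least $\tau B(M)>0$. Hence $D(x)>0$ for small $\tau$, and \eqref{claim} is proved.

\smallskip
To conclude, consider the open set
\[
\mathcal U=\Big\{G\in C[0,1/2]:\ G(x)>G_\lambda(x)-\frac{\eps x^{\beta-1}}{2\pi}\ \text{ for all }0\leq x\leq1/2\Big\}.
\]
Almost surely $G_X(0)>0=G_\lambda(0)$. By \eqref{claim} and \eqref{adm-pos}, we have $\PP_y(G_X\in\mathcal U)>0$. Theorem \ref{th-approx} now follows from Proposition \ref{prop-law}. \qed

\subsection{Proof of Corollary \ref{cor}}

Part (iii) follows from Theorem \ref{th-approx} with $\eps=c$ and Lemma \ref{lem-elem}(i). Under RH, Lemma \ref{lem-K} gives $f(x)\ll x^\beta$ for every $\beta<3/2$. Theorem \ref{th-approx} then gives the direct implication in (i).

The remaining assertions follow from the classical arguments of Landau and Ingham \cite{Ing42}, compare \cite[Th.~1]{Con24}. If $q\in\cP(y)$, then $|f_q-f|\ll1/y$. Letting $y\to\infty$, the statement in (i) gives $f(x)+Cx^\beta\geq0$ on $[0,1/2]$. By \eqref{mellin}, for $0<\Re s<1$,
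\[
I(s):=\int_0^{1/2}(f(x)+Cx^\beta)x^{s-2}dx=\cM(s)+\frac{C\,2^{1-\beta-s}}{s+\beta-1}-\int_{1/2}^\infty f(x)x^{s-2}dx .
\]
The last integral is holomorphic for $\Re s<1$, and $\cM$ is regular on the real interval $(-1/2,1)$. By Landau's lemma \cite[Lemma~15.1]{MV07}, the integral $I(s)$ converges for $\Re s>1-\beta$. So $\cM$ has no pole in the strip $1-\beta<\Re s<1$.

Let $\rho$ be a zero of $\zeta$ with $\Re\rho\geq1/2$. Since $\zeta(2\rho)\neq0$, the function $\cM$ has a pole at $\rho-1$, whose order is the multiplicity of $\rho$. Hence $\Re\rho\leq2-\beta$. Letting $\beta\to3/2$, we obtain RH.

Under the hypothesis of (ii), we may take $C=0$. Then RH holds and $I(s)$ converges for $\Re s>-1/2$. The pole of $\cM$ at $-1/2$ is simple, so for each real $t$
\[
|I(\sigma+it)|\leq I(\sigma)\ll\frac1{\sigma+1/2}\qquad\text{as }\sigma\downarrow-1/2 .
\]
All the poles of $\cM$ on the line $\Re s=-1/2$ are therefore simple, and so are the zeros of $\zeta$. \qed

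\section{Examples and the size of the counterexamples}\label{sec-ex}

\subsection{A counterexample at every small point}

Let $x>0$ be small and $N=1/x$. Let $h(p)=1$ for $7N/12\leq p\leq7N/8$, and $h(p)=-1$ for all other primes. By Lemma \ref{lem-elem}(ii), and since $f$ is odd and periodic, $f\leq-1/20$ on $[7/12,7/8]$. By \eqref{conv}, Lemma \ref{lem-K} and the prime number theorem,
\[
F_h(x)\leq f(x)-\frac1{10}\sum_{7N/12\leq p\leq7N/8}\frac1{p^2}+O\Big(\frac{\log N}{N^2}\Big)=-\frac{2/35+o(1)}{N\log N}.
\]
A positive proportion of the primes $q\in\cP$ satisfy $\chi_q(n)=h(n)$ for all $n\leq N^2$, and for these $|f_q-F_h|\ll N^{-2}$. Hence, for \emph{every} sufficiently small $x>0$, a positive proportion of $q\in\cP$ satisfy
\[
f_q(x)<-\frac{x}{18\log(1/x)} .
\]

\subsection{Why computations did not detect the failure}

This paragraph is heuristic and is not used above. Conrey's explicit formula suggests that $f(x)$ is close to $9x^{3/2}$ for small $x$. In the example above, the negative term wins only when $\sqrt N$ exceeds roughly $160\log N$, that is, when $N$ is several million. The Legendre symbol is then prescribed at hundreds of thousands of primes.

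The constants can certainly be improved, but the mechanism requires $\chi_q$ to follow $\lambda$ much further than one can expect for any $q\leq10^9$. We therefore expect $\delta$ to be extremely close to $1$.

\begin{thebibliography}{Con24}

\bibitem[AX23]{AX23} R. Angelo and M. W. Xu, \emph{On a Tur\'an conjecture and random multiplicative functions}, Q. J. Math. 74 (2023), 767--777.

\bibitem[BC53]{BC53} P. T. Bateman and S. Chowla, \emph{The equivalence of two conjectures in the theory of numbers}, J. Indian Math. Soc. 17 (1953), 177--181.

\bibitem[Bil99]{Bil99} P. Billingsley, \emph{Convergence of probability measures}, 2nd ed., Wiley, 1999.

\bibitem[Con24]{Con24} B. Conrey, \emph{Character sums and the Riemann Hypothesis}, Acta Arith. 214 (2024), 327--342. Statements are numbered as in arXiv:2404.19647.

\bibitem[GS07]{GS07} A. Granville and K. Soundararajan, \emph{Negative values of truncations to $L(1,\chi)$}, in: Analytic number theory, Clay Math. Proc. 7, Amer. Math. Soc., 2007, 141--148.

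\bibitem[Has58]{Has58} C. B. Haselgrove, \emph{A disproof of a conjecture of P\'olya}, Mathematika 5 (1958), 141--145.

\bibitem[HL24]{HL24} A. Hussain and Y. Lamzouri, \emph{The limiting distribution of Legendre paths}, J. \'Ec. polytech. Math. 11 (2024).

\bibitem[Ing42]{Ing42} A. E. Ingham, \emph{On two conjectures in the theory of numbers}, Amer. J. Math. 64 (1942), 313--319.

\bibitem[IK04]{IK04} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, Amer. Math. Soc. Colloq. Publ. 53, 2004.

\bibitem[Jut73]{Jut73} M. Jutila, \emph{On character sums and class numbers}, J. Number Theory 5 (1973), 203--214.

\bibitem[KK22]{KK22} B. Kerr and O. Klurman, \emph{How negative can $\sum_{n\leq x}f(n)/n$ be?}, arXiv:2211.05540.

\bibitem[KM26]{KM26} O. Klurman and A. P. Mangerel, \emph{A Hal\'asz-type asymptotic formula for logarithmic means and its consequences}, arXiv:2604.06848.

\bibitem[MV07]{MV07} H. L. Montgomery and R. C. Vaughan, \emph{Multiplicative number theory I. Classical theory}, Cambridge Univ. Press, 2007.

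\bibitem[Wir61]{Wir61} E. Wirsing, \emph{Das asymptotische Verhalten von Summen \"uber multiplikative Funktionen}, Math. Ann. 143 (1961), 75--102.

\end{thebibliography}

\end{document}
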